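\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\Pw}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$p$-jump processes with arbitrary drift: decay rates, exact asymptotics and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A $p$-jump process follows a differential equation and is multiplied by $p$ at Poisson times. Hermann and Pfaffelhuber bounded the decay rate of its moments and identified it for concave drifts. We identify it for every Lipschitz drift of their model and every starting point. We then determine the polynomial correction, which includes regimes that no concave drift can produce. In one regime the prefactor is a periodic function of time. We prove that this function is not constant for the survival probability of weakly subcritical birth-death processes with binomial disasters.
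\end{abstract}

\section{Introduction}

Let a quantity $X_t\geq0$ evolve according to $\dot X=\alpha(X)$, and let it be cut down to a fraction $p\in(0,1)$ of its size at the times of a unit-rate Poisson process. \cite{HP} call this a $p$-jump process and show that it is dual, for suitable $\alpha$, to a branching process with binomial disasters. Put
\[
\ell=\log\tfrac1p,\qquad \alpha'_0=\lim_{x\to0}\frac{\alpha(x)}x,\qquad \hat\alpha=\sup_{x>0}\frac{\alpha(x)}x .
\]
Their Theorem 1 gives ergodicity if $\alpha'_0>\ell$. If $\hat\alpha<\ell$, it gives $X_t\to0$ along with upper and lower exponential bounds for $\E[X_t^k]$. These bounds agree for concave $\alpha$ but not in general, and the range $\alpha'_0\leq\ell\leq\hat\alpha$ is left undecided (cf.\ their Remark 3.1).

Two lines of work are close to this problem. First, $-\log X$ is a storage process. Such processes were classified with respect to recurrence by \cite{HR76,HR78}; for later criteria see \cite{Yam}, \cite{GHL} and \cite{BMS}, and for near-critical Markov chains \cite{DKW}. Second, the corrections $1$, $t^{-1/2}$ and $t^{-3/2}$ to exponential decay are familiar from branching processes in random environment \citep{GKV}. In continuous time they were obtained for stable mechanisms by \cite{BPS13}, \cite{PPS} and \cite{LX}, and for more general ones by \cite{BPS21} and \cite{CP21,CP23}. Branching mechanisms correspond to concave drifts, for which the rate depends on $\alpha$ only through $\alpha'_0$.

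We remove concavity altogether. Theorem~\ref{T1} shows that the decay rate always exists and is the smaller of two numbers: the rate of the concave case, and an eigenvalue measuring how long $X$ can persist away from $0$. Theorem~\ref{T2} gives an asymptotic equivalent of $\E[X_t^k]$. The power of $t$ in it counts the intervals which attain the eigenvalue and detects a resonance at the transition between the two rates. The work quoted above suggests an equivalent $Ct^{-3/2}e^{-Rt}$ in the weakly subcritical case. By Theorem~\ref{T3} this is false for disasters of a fixed strength, already for birth-death processes. Oscillations caused by a fixed jump ratio are also known in growth-fragmentation equations \citep{DvB}.

Our tools are the duality of \cite{Sieg} and renewal theory. As in \cite{Ber} for L\'evy processes, we read off the eigenvalue from a scale function. The distinction between proper and defective renewal equations is the one used for pinning models \citep{Gia}.

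Section~\ref{S2} states the results. Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{S3}, \ref{S4} and \ref{S5}. The appendix contains an estimate for random walks.

\section{Results}\label{S2}

\subsection{$p$-jump Processes}

Let $I=[0,\upsilon]$ with $\alpha(\upsilon)\leq0$, or $I=\R_+$ with $\sup\{x:\alpha(x)>0\}<\infty$. Throughout, $p\in(0,1)$, $\alpha:I\to\R$ is Lipschitz, $\alpha(0)=0$, and $\alpha'_0$ exists and satisfies $\alpha'_0\leq\ell$. These are exactly the drifts admitted in Theorem 1 of \cite{HP} to which its ergodic part does not apply. The process $X$ has generator $f\mapsto f(px)-f(x)+\alpha(x)f'(x)$ and starts in $x\in I\setminus\{0\}$. For real $k>0$ let
\[
\psi(s)=1-p^s-s\alpha'_0,\qquad r_k=\psi(\min\{k,\theta\}),
\]
where $\theta\geq0$ solves $p^\theta=\alpha'_0/\ell$ if $\alpha'_0>0$, and $\theta=\infty$ otherwise. For finite $\theta$ we write $R=\psi(\theta)=\max\psi$.

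\begin{definition}\label{D1}
A \emph{growth interval} is a connected component $J=(x_-,x_+)$ of $\{\alpha>0\}$. For $\lambda<1$ let $W_\lambda$ vanish on $[x_+,\infty)$, be positive on $J\cap[px_+,x_+)$ and solve
\[
\alpha(x)W_\lambda'(x)=W_\lambda(x/p)-(1-\lambda)W_\lambda(x),\qquad x\in J.
\]
Put $\lambda_J=\sup\{\lambda<1: W_\lambda'<0\text{ on }J\}$. Let $\lambda(x)=\infty$ if $\alpha<0$ on $(0,x]$, and otherwise
\[
\lambda(x)=\inf\big(\{1\}\cup\{\lambda_J: J\cap(0,x]\neq\emptyset\}\big).
\]
A growth interval with $x_-=0$ is denoted by $J_0=(0,x_\alpha)$. It exists whenever $\alpha'_0>0$.
\end{definition}

The function $W_\lambda$ is unique up to a positive factor. It equals $\exp(-(1-\lambda)\int^x dv/\alpha(v))$ on $J\cap[px_+,x_+)$ and is found by quadratures on $[p^2x_+,px_+)$, $[p^3x_+,p^2x_+)$ and so on. In particular $\lambda_J=1$ if $x_-\geq px_+$.

\begin{theorem}[Decay rates and convergence]\label{T1}\
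\begin{enumerate}
\item For every $k>0$,
\[
\lim_{t\to\infty}-\tfrac1t\log\E[X_t^k]=\rho:=\min\{r_k,\lambda(x)\}.
\]
\item If $\alpha'_0<\ell$, then $X_t\to0$ almost surely.
\item If $\alpha'_0=\ell$, let $W=W_0$ belong to $J_0$.
\begin{enumerate}
\item If $\int_0dv/(v^2|W'(v)|)<\infty$, then $X_t\to0$ almost surely.
\item If $W(0+)<\infty$, then $\Pw(X_t\geq v)\to W(v)/W(0+)$ for all $v>0$.
\item Otherwise $X_t\to0$ in probability, while $\limsup_tX_t=x_\alpha$ almost surely.
\end{enumerate}
If $\alpha(v)/v$ has bounded variation near $0$ and $\zeta(v)$ solves $(1-p^\zeta)/\zeta=\alpha(v)/v$ (the left side being $\ell$ at $\zeta=0$), then $v|W'(v)|\asymp\exp(\int_v^{x_\alpha/2}\zeta(s)\,ds/s)$ as $v\to0$.
\end{enumerate}
\end{theorem}

Here $\asymp$ means that the ratio is bounded away from $0$ and $\infty$.

\begin{remark}
The main assertion is \emph{1}. Part \emph{3} is a version for our model of the classification of \cite{HR76,HR78}. The drift $\alpha(x)=\ell x(1-x)$ falls under (c). So the almost sure convergence stated in Corollary 2.4.2 of the arXiv version of \cite{HP} has to be replaced by convergence in probability, which is all that their Theorem 2 uses.
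\end{remark}

For the exact asymptotics we need, for $j=0,1$, the Dini conditions
\begin{equation}\tag{$D_j$}
\int_0\ \sup_{0<s\leq v}\Big|\frac{\alpha(s)}s-\alpha'_0\Big|\ |\log v|^j\,\frac{dv}v<\infty .
\end{equation}

\begin{definition}
Let $d$ be the number of growth intervals $J$ which meet $(0,x]$ and have $\lambda_J=\rho$, where $J_0$ is not counted if $\rho=R$. If $0<\theta<\infty$ and $\lambda_{J_0}\geq R$, we call $\alpha$ \emph{resonant} if $v^{1+\theta}W_R'(v)$, formed on $J_0$, stays bounded as $v\to0$.
\end{definition}

\begin{theorem}[Exact asymptotics]\label{T2}
Exclude the case $\rho=\lambda(x)=1$. Then $d$ is finite, and the following holds with constants $C\in(0,\infty)$.
\begin{enumerate}
\item If $\lambda(x)<r_k$, then $d\geq1$ and $\E[X_t^k]\sim Ct^{d-1}e^{-\rho t}$.
\item If $r_k\leq\lambda(x)$, assume $(D_1)$ if $0<\theta\leq k$ and $(D_0)$ otherwise. Then $\E[X_t^k]\sim Ct^\gamma e^{-\rho t}$ with
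\[
\gamma=\begin{cases}
-\frac12&\text{if }\theta=0,\\
d&\text{if }k<\theta,\\
d&\text{if }k=\theta\text{ and $\alpha$ is resonant},\\
d-\frac12&\text{if }k=\theta\text{ and $\alpha$ is not resonant},\\
d-\frac12&\text{if }k>\theta>0\text{ and $\alpha$ is resonant},\\
d-1&\text{if }k>\theta>0,\text{ $\alpha$ is not resonant and }d\geq1.
\end{cases}
\]
In the remaining case, where $k>\theta>0$, $\alpha$ is not resonant and $d=0$,
\begin{equation}\label{per}
\E[X_t^k]\sim Q_k(t)\,t^{-3/2}e^{-Rt}
\end{equation}
for a positive continuous function $Q_k$ of period $\ell/\alpha'_0$. We then put $\gamma=-\frac32$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}\
\begin{enumerate}
\item If $p^2x_+\in J$, then $\lambda_J\leq\int_{p^2x_+}^{px_+}dv/\alpha(v)$. Hence a high bump of $\alpha$ makes $\rho$ arbitrarily small without changing $\alpha'_0$, and rescaled copies of one bump give any $d\geq1$. Resonant drifts exist as well. See Section~\ref{S44} for both claims.
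\item If $\rho=\lambda(x)=1$, which forces $\alpha'_0<0$, or if the Dini condition in \emph{2.} fails, we obtain the exponential rate only. The next corollary shows that these Dini conditions cannot be weakened.
\end{enumerate}
\end{remark}

\begin{corollary}\label{C1}
Let $\alpha$ be concave. Then Theorem~\ref{T2}.2 is the relevant case, $d=0$, and $\alpha$ is not resonant. If the Dini condition required there fails, then $\liminf_tt^{-\gamma}e^{\rho t}\E[X_t^k]=0$.
\end{corollary}

\begin{theorem}[Periodicity]\label{T3}
Let $\alpha(x)=\delta x-\vartheta x^2$ on $[0,\upsilon]$ with $0<\delta<\ell$. For every starting point and every $k>\theta$, the function $Q_k$ in \eqref{per} has infinitely many non-zero Fourier coefficients. In particular $t^{3/2}e^{Rt}\E[X_t^k]$ does not converge.
\end{theorem}

\subsection{Branching Processes with Binomial Disasters}

Let $Z$ start with $z\geq1$ individuals, which branch at rate $b$ with offspring law $(q_n)$ of finite mean $\mu$. Disasters occur at rate $1$, which is no restriction, and spare each individual independently with probability $p$. The following refines Theorem 2 of \cite{HP}. Here $R$ is formed with $\alpha'_0=\delta$.

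\begin{corollary}\label{C2}
Let $\delta=b(\mu-1)\leq\ell$. Assume $\sum q_nn\log n<\infty$, and $\sum q_nn\log^2n<\infty$ if $p\ell\leq\delta<\ell$. Then
\[
\Pw(Z_t>0)\sim\begin{cases}
Ce^{-(1-p-\delta)t}&\text{if }\delta<p\ell,\\
Ct^{-1/2}e^{-(1-p-\delta)t}&\text{if }\delta=p\ell,\\
Q(t)\,t^{-3/2}e^{-Rt}&\text{if }p\ell<\delta<\ell,\\
Ct^{-1/2}&\text{if }\delta=\ell,
\end{cases}
\]
where $C>0$ and $Q$ is positive and continuous with period $\ell/\delta$. For birth-death processes $Q$ is never constant.
\end{corollary}

\section{Decay Rates and Convergence}\label{S3}

The process $X^{1/\ell}$ is an $e^{-1}$-jump process satisfying our assumptions. Passing to it multiplies $k$, $\theta$ and $\zeta$ by $\ell$ and leaves our statements invariant. So in Sections~\ref{S3} and \ref{S4} we take $p=e^{-1}$. Then $Y=-\log X$ satisfies $Y_t=y+N_t-\int_0^t\beta(Y_s)ds$ for a unit-rate Poisson process $N$ and has generator
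\[
\cG g(y)=g(y+1)-g(y)-\beta(y)g'(y),\qquad\beta(y)=e^y\alpha(e^{-y}).
\]
If $I$ is bounded, we continue $\beta$ to the left as a constant. The function $\beta$ is bounded and Lipschitz and tends to $c:=\alpha'_0\leq1$. With $\eps(y)=\sup_{v\geq y}|\beta(v)-c|$, condition $(D_j)$ reads $\int^\infty y^j\eps(y)dy<\infty$.

Note that $Y_t$ increases with $y$. The process cannot leave $[z,\infty)$ if $\beta(z)\leq0$, so it is bounded below by a constant. By quick jumps it exceeds any given level within unit time with a probability bounded away from $0$. Moreover,
\begin{equation}\label{exp}
\cG e^{-sy}=-\big(\psi(s)+s(c-\beta(y))\big)e^{-sy}.
\end{equation}

Growth intervals are now components $J=(a,b)$ of $\{\beta>0\}$, and $J_0$ is the one with $b=\infty$. Let $\Gamma$ be a primitive of $1/\beta$ on $J$, so that $\Gamma(a+)=-\infty$. In the new coordinate, $W=W_\lambda$ vanishes on $(-\infty,a]$, equals $e^{(1-\lambda)\Gamma}$ on $J\cap(a,a+1]$ and solves
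\begin{equation}\label{W}
\beta(y)W'(y)=(1-\lambda)W(y)-W(y-1).
\end{equation}
Both $W$ and $W'$ are continuous in $\lambda$, locally uniformly on $J$. We write $m=W'$ and $u=\beta m$, so that $u'(y)=(1-\lambda)m(y)-m(y-1)$. For locally absolutely continuous $g$ this gives
\begin{equation}\label{B}
B_g'=m\,(\cG+\lambda)g,\qquad\text{where}\quad B_g(y)=\int_{y-1}^ym(s)g(s+1)ds-u(y)g(y).
\end{equation}
The letter $C$ denotes positive constants which may change from line to line.

\subsection{Preparation: Growth Intervals}

\begin{lemma}\label{L1}
Let $J=(a,b)$ be a growth interval, $z\in J$ and $\sigma=\inf\{t:Y_t>z\}$.
\begin{enumerate}
\item For $y\in[a,b)$ we have $\Pw_y(Y_t\leq z)=e^{-\lambda_Jt+o(t)}$.
\item For $\lambda<1$ we have $W_\lambda'>0$ on $J$ if and only if $\lambda\leq\lambda_J$.
\item If $\lambda<1$ and $W_\lambda'>0$ on $(a,z]$, then $\sup_{y\geq a}\E_y[e^{\lambda'\sigma}]<\infty$ for some $\lambda'>\lambda$.
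\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y_0\in J\cap(a,a+1]$. By monotonicity, $t\mapsto\Pw_{y_0}(Y_t\leq y_0)\geq e^{-t}$ is supermultiplicative. Hence it equals $e^{-\lambda_0t+o(t)}$ for some $\lambda_0\in[0,1]$. Without jumps, $Y$ gets from any point of $J$ below any other in finite time. So $\Pw_y(Y_t\leq z)$ has the same exponent for all $y,z\in J$. This extends to $y=a$, since conditioning on the first jump gives
\[
\Pw_{y_0}(Y_t\leq z)\leq\Pw_a(Y_t\leq z)\leq e^{-t}+\int_0^te^{-s}\,\Pw_{y_0}(Y_{t-s}\leq z)ds .
\]

Let $\hat Y$ move with velocity $+\beta$ and jump by $-1$ at rate $1$. Given $N$, the map $Y_0\mapsto Y_t$ is an increasing bijection of $\R$. It is inverted by running $\hat Y$ with the time-reversed Poisson path. Thus
\begin{equation}\label{dual}
\Pw_y(Y_t\leq z)=\Pw_z(\hat Y_t\geq y),
\end{equation}
and likewise with strict inequalities. Started in $J$, $\hat Y$ neither reaches $b$ nor returns from $(-\infty,a]$. By \eqref{W}, $e^{\lambda t}W(\hat Y_t)$ is a martingale.

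If $W'>0$ on $J$, then \eqref{dual} is at most $e^{-\lambda t}W(z)/W(y)$, so $\lambda\leq\lambda_0$. If $W'$ has a first zero $z_0\in J$, then $W(z_0-1)-W(z_0)=-\lambda W(z_0)$, and hence $e^{\lambda t}W(\hat Y_t\wedge z_0)$ is a submartingale. This gives $\Pw_a(Y_t<z_0)=\Pw_{z_0}(\hat Y_t>a)\geq e^{-\lambda t}$, so $\lambda\geq\lambda_0$. Therefore $\lambda_J=\lambda_0$. For $\lambda=\lambda_J<1$ we have $u\geq0$ by continuity. A first zero $z_0$ would satisfy $z_0>a+1$ and $u'(z_0)=-m(z_0-1)<0$, which is impossible. This proves \emph{1.} and \emph{2.}

For \emph{3.}, choose $\lambda''\in(\lambda,1)$ such that $W=W_{\lambda''}$ has $W'>0$ on $(a,z]$. Start $\hat Y$ in $z$ and switch off its drift whenever it is in $z$. Then $e^{\lambda''t}W(\hat Y_t)$ is a supermartingale. On $\{\sigma>t\}$ this process dominates the reversed path of $Y$. Hence $\Pw_y(\sigma>t)\leq e^{-\lambda''t}W(z)/W(y)$ for $y\in(a,z]$. The worst starting point $a$ is again handled by waiting for the first jump.
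\end{proof}

Next we cut the state space into \emph{layers}. Let $a_0=y$ if $\beta(y)\leq0$, and otherwise let $a_0$ be the left end of the growth interval containing $y$. The growth intervals in $(a_0,\infty)$ are those entering $\lambda(x)$. Given $a_i$, let $a_{i+1}$ be the largest point of $\{\beta\leq0\}\cap(a_i,a_i+1]$. If there is none, $a_i$ is the left end of a growth interval of length $>1$, and $a_{i+1}$ is its right end.

Since $a_{i+2}>a_i+1$, after finitely many steps $(a_n,\infty)=J_0$ if $J_0$ exists, and otherwise $a_n$ is as large as we wish. The layers are the intervals $[a_i,a_{i+1})$, $i<n$, and $[a_n,\infty)$. The process never returns to a layer which it has left.

\begin{lemma}\label{L2}
Uniformly in the starting point, the exit time from a bounded layer has exponential moments of all orders below $1$ if its length is at most $1$, and of all orders below $\lambda_J$ if its interior is a longer growth interval $J$.
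\end{lemma}

\begin{proof}
In the first case one jump suffices to leave. In the second, with $J=(a,b)$, use Lemma~\ref{L1}.\emph{1} and
$\frac d{dt}\Pw_a(Y_t<b)=-\Pw_a(Y_t<b)+\Pw_a(Y_t<b-1)$.
\end{proof}

The following lemma will be applied to several different functions $\beta$.

\begin{lemma}\label{L3}
Let $\beta:[z,\infty)\to[\frac12,2]$ be continuous, and let $u>0$ be continuous with $u(y)=\int_{y-1}^yu/\beta$ for $y\geq z+1$. (Such a function is obtained by solving forwards.)
\begin{enumerate}
\item Up to a factor, there is exactly one continuous $D\geq0$, $D\not\equiv0$, on $[z,\infty)$ with $D(y)=\int_y^{y+1}D/\beta$. It satisfies $D\asymp1/u$.
\item Let $\beta-\beta_1$ be integrable, where $\beta_1:[z,\infty)\to[\frac12,2]$ is continuous and of bounded variation. Define $\zeta(y)$ by $\int_0^1e^{-\zeta(y)s}ds=\beta_1(y)$. Then $u(y)\asymp\exp(\int_z^y\zeta)$.
\end{enumerate}
\end{lemma}

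\begin{proof}
\emph{1.} A solution $D\geq0$ satisfies $D'\geq-2D$. Consequently $D(y)\geq\frac12\int_{y'}^{y'+1/2}D\geq D(y')/(4e)$ for $y\leq y'\leq y+\frac12$. Together these inequalities give $D(y)\leq CD(y')$ whenever $|y-y'|\leq2$. The mirrored argument gives the same for $u$. For existence, prescribe $D=1$ on $(n,n+1]$, solve the Volterra equation backwards, normalise by $D(z)=1$, and let $n\to\infty$ using the Arzel\`a--Ascoli theorem.

Identity \eqref{B} holds with $\lambda=0$ and $m=u/\beta$, and here
\[
B_g(y)=\int_{y-1}^ym(s)\big(g(s+1)-g(y)\big)ds.
\]
If $g'=D/\beta$, then $\cG g=0$. So $B_g$ is constant, and $B_g\asymp uD$ yields $D\asymp1/u$. For two solutions, $D_1-\inf(D_1/D_2)D_2$ is a non-negative solution which is not $\asymp D_2$. Hence it vanishes.

\emph{2.} The function $\zeta$ is bounded and of bounded variation. For $g'=\exp(-\int\zeta)$ we have $B_g\asymp mg'$ and
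$|\cG g(y)|\leq Cg'(y)\big(\operatorname{osc}_{[y,y+1]}\zeta+|\beta-\beta_1|(y)\big)$.
By \eqref{B}, $(\log B_g)'$ is integrable, so $ug'\asymp1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
\emph{1. Upper bound.} Let $0<\lambda<\rho$ and $s=\min\{k,\theta\}$, and choose $z$ with $\lambda':=\psi(s)-s\eps(z)>\lambda$. By \eqref{exp},
\[
\tfrac d{dt}\E[e^{-sY_t}]\leq-\lambda'\E[e^{-sY_t}]+C\,\Pw(Y_t\leq z).
\]
Since $e^{-kY_t}\leq Ce^{-sY_t}$, it suffices to show $\Pw(Y_t\leq z)=O(e^{-\lambda t})$. If $\lambda(x)=\infty$, this probability vanishes for large $t$. Otherwise, by Lemma~\ref{L2}, the entrance time into the last layer has an exponential moment of order $\lambda$. If that layer is $[a_n,\infty)$ with $a_n>z$, we are done. If its interior is $J_0$, we conclude with Lemma~\ref{L1}.\emph{1}.

\emph{Lower bound.} If $\beta(y')\geq0$ for some $y'\geq y$, then $\Pw_y(Y_t\leq y')\geq e^{-t}$. If $y'\geq y$ lies in $J$, then $\Pw_y(Y_t\leq y')\geq\Pw_{y'}(Y_t\leq y')=e^{-\lambda_Jt+o(t)}$. So the rate is at most $\lambda(x)$.

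Now let $c'<c$, choose $z\geq y$ with $\beta\geq c'$ on $[z,\infty)$, and put $v=\max\{c',e^{-k}\}<1$. Considering the last time at which $Y\leq z$ gives
\[
Y_t\leq z+1+\sup_{s\leq t}(N_t-N_{t-s}-c's).
\]
The event that $N_t-N_{t-s}\leq vs$ for all $s\leq t$ has probability $e^{-(1-v+v\log v)t+o(t)}$ \citep[Lemma A.1]{HP}. On it, $Y_t\leq z+1+(v-c')t$. So the rate is at most $1-v+v\log v+k(v-c')$, which tends to $r_k$ as $c'\uparrow c$.

\emph{2.} Choose $z$ and $c'<1$ with $\beta\leq c'$ on $[z,\infty)$. With positive probability, $N_t-c't$ stays above $-1$ and tends to infinity. So from every point above $z+1$, and hence from every point which $Y$ can reach, the probability of $Y_t\to\infty$ is bounded away from $0$. By L\'evy's zero-one law it equals $1$.

\emph{3.} The process enters $J_0=(a,\infty)$ almost surely, so let $y\in J_0$. By \eqref{W} with $\lambda=0$, Lemma~\ref{L3} applies to $u$ for large $z$. It yields $g$ with $\cG g=0$ on $[z,\infty)$ and $g'\asymp1/W'$. Stop $g(Y)$ on leaving $(z,n]$ and let $n\to\infty$. This shows that, from $y'>z$, the process never hits $z$ with probability $(g(y')-g(z))/(g(\infty)-g(z))$.

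Hence $Y_t\to\infty$ if $\int^\infty dy/W'(y)<\infty$, which is the condition in (a). Otherwise $Y$ returns to $z$ at arbitrarily large times, and long periods without jumps give $\liminf Y_t=a$.

The dual process either enters $(-\infty,a]$ or tends to infinity. From $z\in J_0$ it reaches $n>z$ with probability $W(z)/W(n)$. By \eqref{dual}, $\Pw_y(Y_t\leq z)\to W(z)/W(\infty)$. This proves (b) and (c). The last assertion is Lemma~\ref{L3}.\emph{2}.
\end{proof}

\section{Exact Asymptotics}\label{S4}

\subsection{Preparation: Renewal Theory}

\begin{definition}
A non-zero locally finite measure $\mu$ on $\R_+$ has
\begin{itemize}
\item \emph{type $\gamma>-1$} if $t^{-\gamma}\mu(t+\cdot)$ converges vaguely on $\R$ to a positive multiple of Lebesgue measure;
\item \emph{type $-\frac32$} (used only for $c>0$) if $\mu[t,t+1]=O(t^{-3/2})$ and $n^{3/2}\mu(n/c+\cdot)$ converges vaguely, along the integers, to a non-zero measure;
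\item \emph{type $-\infty$} if $\int e^{\eta t}\mu(dt)<\infty$ for some $\eta>0$.
\end{itemize}
A family has a type \emph{uniformly} if $\sup_t(1+t)^{-\gamma}\mu[t,t+1]$, respectively one exponential moment, is bounded on it.
\end{definition}

For type $-\frac32$ the limit is $1/c$-periodic. Testing with a function whose translates by $\mathbb Z/c$ add up to $1$, we see that then
\begin{equation}\label{tail}
\mu(t,\infty)\sim Ct^{-1/2}.
\end{equation}

\begin{lemma}\label{L4}\
\begin{enumerate}
\item If $(\mu_y)$ has type $\gamma$ uniformly and $K(ds,dy)\neq0$ has an exponential moment in $s$, then $\int K(ds,dy)\,\delta_s*\mu_y$ has type $\gamma$.
\item If $\mu,\nu$ have types $\gamma,\gamma'$, then $\mu+\nu$ has type $\max\{\gamma,\gamma'\}$ and $\mu*\nu$ has type $\max\{\gamma,\gamma',\gamma+\gamma'+1\}$.
\item Let $H$ have type $-\infty$ or $-\frac32$ and total mass $|H|$, and let $U=\sum_{n\geq0}H^{*n}$. If $|H|<1$, then $U$ has the type of $H$. If $|H|=1$ and $H$ is non-arithmetic, then $U$ has type $0$ or $-\frac12$, respectively.
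\end{enumerate}
The operations in 1.\ and 2.\ preserve uniformity.
\end{lemma}

\begin{proof}
\emph{1.} Use dominated convergence and $(1+t-s)^\gamma\leq(1+t)^\gamma(1+s)^{|\gamma|}$ for $0\leq s\leq t$.

\emph{2.} The claim on sums is clear, and a factor of type $-\infty$ is covered by \emph{1}. If $\gamma,\gamma'>-1$, the part of $\mu*\nu$ near $t$ where one variable is below $\eta t$ is at most $C\eta^{1+\min\{\gamma,\gamma'\}}t^{\gamma+\gamma'+1}$ for large $t$. The rest, divided by $t^{\gamma+\gamma'+1}$, converges to a truncated Beta integral.

In the other cases, split according to which variable is smaller. If the smaller one belongs to a measure of type $-\frac32$, which is finite, dominated convergence gives a contribution with the type of the other measure. If it belongs to a measure of type $\gamma>-1$, the contribution is $O(t^{\gamma+1-3/2})=o(t^\gamma)$.

\emph{3.} For $|H|<1$ and type $-\frac32$ we argue as in \cite{CNW}. Singling out the largest of $n$ summands gives $H^{*n}[t,t+1]\leq Cn^{5/2}|H|^{n-1}(1+t)^{-3/2}$, so \emph{2.} may be summed over $n$. For $|H|<1$ and type $-\infty$, some exponential moment of $H$ is below $1$.

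For $|H|=1$, use Blackwell's theorem, or \eqref{tail} and the strong renewal theorem. The latter states that a non-arithmetic law on $\R_+$ with tail $\sim Ct^{-1/2}$ satisfies $U(t,t+h]\sim ht^{-1/2}/(\pi C)$ for all $h>0$ \citep[Theorem 1.5]{CD}.
\end{proof}

Our object is the measure $G_y(dt)=e^{\rho t}\E_y[e^{-kY_t}]dt$. By \eqref{exp}, the logarithm of its density is Lipschitz. Vague convergence of its normalised translates therefore implies locally uniform convergence of the densities, and a non-zero limit is positive and continuous. So Theorem~\ref{T2} follows once we know the type of $G_y$.

We also need a description of paths within a growth interval. Let $\tau(\xi)=\Gamma(\xi+1)-\Gamma(\xi)$. A path from $y$ to $y'$ which jumps from the positions $\xi_1,\dots,\xi_n$ has
\begin{equation}\label{path}
\text{duration}\quad t=\Gamma(y)-\Gamma(y')+\sum_{i=1}^n\tau(\xi_i)\qquad\text{and weight}\quad e^{-t}\prod_{i=1}^n\frac{d\xi_i}{\beta(\xi_i)} .
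\end{equation}
The constraints are $\xi_1<y$, $\xi_{i+1}<\xi_i+1$ and $y'<\xi_n+1$. This follows by substituting the $\xi_i$ for the waiting times.

\subsection{The Process above a High Level}

Let $z$ be large, with $z\in J_0$ if $J_0$ exists and $\beta(z)\leq0$ otherwise. In the first case let $T=\inf\{t>0:Y_t=z\}$ and $y>z$. In the second let $T=\infty$ and $y\geq z$, and ignore the statements on $H_y$ below. Put
\begin{equation}\label{HF}
H_y(dt)=e^{\rho t}\Pw_y(T\in dt),\qquad F_y(dt)=e^{\rho t}\E_y[e^{-kY_t};T>t]\,dt .
\end{equation}

\begin{lemma}\label{L5}
For $z$ large enough the following holds, uniformly for bounded $y$.
\begin{enumerate}
\item If $\rho<r_k$, then $H_y$ and $F_y$ have type $-\infty$.
\item If $\rho=r_k$, $k<\theta$ and $(D_0)$ holds, then $H_y$ has type $-\infty$ and $F_y$ has type $0$.
\item If $\rho=R$, $0<\theta\leq k$ and $(D_1)$ holds, then $H_y$ has type $-\frac32$, while $F_y$ has type $-\frac32$ for $k>\theta$ and $-\frac12$ for $k=\theta$. Moreover, for $h(y)=|H_y|$, the function $e^{\theta y}h(y)$ has a limit in $(0,\infty)$ and $h(y+1)/h(y)-c$ is integrable.
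\end{enumerate}
\end{lemma}

\begin{proof}
If $s>0$ and $\psi(s)>\lambda>\rho$, then $e^{\lambda t-sY_t}$ stopped at $T$ is a supermartingale for large $z$, by \eqref{exp}. With $s=\min\{k,\theta\}$ this gives \emph{1}. With $s\in(k,\theta)$ it gives the claim on $H_y$ in \emph{2.}

\emph{2.} Let $N$ have rate $e^{-k}>c$ under $\tilde\Pw$. Then
\begin{equation}\label{tilt}
e^{\psi(k)t}\E_y[e^{-kY_t};T>t]=e^{-ky}\,\tilde\E_y\Big[\exp\Big(k\int_0^t(\beta(Y_s)-c)ds\Big);T>t\Big].
\end{equation}
Take $c'\in(c,e^{-k})$ and $z$ with $\beta\leq c'$ on $[z,\infty)$. Before $T$ we have $Y_s\geq\max\{z,y+N_s-c's\}$, so $\tilde\Pw_y(T=\infty)>0$. The process $N_s-c's$ has positive mean. It spends a bounded expected time in each unit interval and a finite expected time below $0$. Hence for large $z$
\[
\sup_y\tilde\E_y\Big[k\int_0^T\eps(Y_s)ds\Big]\leq C\sum_{j\geq0}\eps(z+j)\leq\tfrac12 .
\]
By Khasminskii's lemma, $\tilde\E_y[\exp(k\int_0^T\eps(Y_s)ds)]\leq2$. So \eqref{tilt} is bounded and, by dominated convergence, has a positive limit.

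\emph{3.} Consider $H_y$, or $F_y$ with $k>\theta$. Let $\mu_n$ be the part of this measure coming from paths with exactly $n$ jumps, shifted by $-n/c$. For $\lambda=R+\eta$ with $|\eta|\leq\eta_0$ put
\[
1+v(\xi)=\frac{\exp\big(1-\eta/c-(1-\lambda)\tau(\xi)\big)}{\beta(\xi)}.
\]
Since $c=e^{-\theta}$ and $1-R=c(1+\theta)$, we have $v=O(\eps)$. Let $q^v_n$ be the kernel of Lemma~\ref{LA}, translated to $(z,\infty)$. By $(D_1)$ that lemma applies for large $z$. The walk considered there gives density $e^{-(n-1)+\xi_n-\xi_1}$ to the sequence $\xi_1,\dots,\xi_n$. So \eqref{path} yields for $n\geq2$
\[
\int e^{\eta s}\mu_n(ds)=e^{-(1-\lambda)\Gamma(y)}\int_z^y\!\!\int_z^\infty e^{\xi-\xi'-1}(1+v(\xi))\,q^v_{n-1}(\xi,\xi')\,(1+v(\xi'))f(\xi')\,d\xi'd\xi .
\]
Here $f=e^{(1-\lambda)\Gamma(z)}$ for $H_y$, and $f(\xi')=\int_z^{\xi'+1}e^{(1-\lambda)\Gamma(y')-ky'}dy'/\beta(y')$ for $F_y$. As $(1-\lambda)\Gamma(y')=(1+\theta-\eta/c)y'+O(1)$, the function $e^{-\xi'}f(\xi')$ decays exponentially if $\eta_0$ is small.

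By Lemma~\ref{LA}, $n^{3/2}\int e^{\eta s}\mu_n(ds)$ is bounded and has a positive limit for each $|\eta|\leq\eta_0$. The measures $\mu_0,\mu_1$ also have these exponential moments. Thus $n^{3/2}\mu_n$ converges weakly to some $\mu_\infty\neq0$, with uniformly exponential tails. Undoing the shifts and summing over $n$ gives type $-\frac32$, the limit being $\sum_{j\in\mathbb Z}\mu_\infty(j/c+\cdot)$.

From below a level $M$, the process hits $z$ within bounded time unless it jumps. So the bound on $H_y$ implies
\begin{equation}\label{loc}
e^{Rt}\Pw_y(Y_t\leq M,T>t)=O(t^{-3/2}).
\end{equation}

We turn to $h$. For $f\in\mathcal C^2$,
\[
e^{\theta y}(\cG+R)(e^{-\theta y}f)=c\int_0^1(1-s)f''(y+s)ds+(c-\beta)(f'-\theta f).
\]
Let $\eps_1(y)=\int_y^\infty\eps$, $\eps_2(y)=\int_y^\infty\eps_1$ and $K=2(1+\theta)/c$. Put $f_\pm(y)=1\mp K\eps_2(y-1)$, and let $f_*$ satisfy $f_*''(y)=-Ky\eps(y-1)$ and $f_*'(\infty)=1$. For large $z$ these functions are positive on $[z,\infty)$. There the expression above is $\leq0$ for $f_+$ and $f_*$, and $\geq0$ for $f_-$.

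From $f_*$ we see that $e^{Rt}\E_y[Y_te^{-\theta Y_t};T>t]$ is bounded. Together with \eqref{loc} this gives $e^{Rt}\E_y[e^{-\theta Y_t};T>t]\to0$. Now start in $y'>y>z$ and apply optional stopping at the hitting time of $y$ to $f_\pm$. As there are no downward jumps, we obtain
\[
\frac{f_-(y')}{f_-(y)}\leq\frac{e^{\theta y'}h(y')}{e^{\theta y}h(y)}\leq\frac{f_+(y')}{f_+(y)} .
\]
So $e^{\theta y}h(y)$ converges in $(0,\infty)$, and $h(y+1)/h(y)-c=O(\eps_1(y-1))$ is integrable.

Finally, $e^{Rt}\E_y[h(Y_t);T>t]=H_y(t,\infty)\sim Ct^{-1/2}$ by \eqref{tail}. In view of \eqref{loc}, replacing $h(Y_t)$ by $e^{-\theta Y_t}$ only changes the constant. This settles $k=\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
If $\lambda(x)=\infty$, then $\theta=\infty$, $d=0$, and $Y$ passes any level in bounded time. Lemmas~\ref{L5}.\emph{2} and \ref{L4}.\emph{1} give the claim. So let $\rho<1$.

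A growth interval with $\lambda_J<1$ has length $>1$. Also $\lambda_J\geq1-e^{-s}-s\sup_J\beta$ for all $s>0$, by \eqref{exp} and Lemma~\ref{L1}.\emph{1}. If $J_0$ does not exist, then $c\leq0$, so $\lambda_J\to1$ as $J$ moves to infinity. Thus for each $\lambda<1$, only finitely many $J\subset(a_0,\infty)$ have $\lambda_J\leq\lambda$. Hence $d<\infty$, and $d\geq1$ in case \emph{1}. We may also assume that each counted interval is the interior of a layer. Steps 2 to 4 concern $\theta>0$.

\emph{Step 1: returns.} Let $J=(a,b)$ be a growth interval with $\lambda_J\geq\rho$, let $a+1<z<b$ and $T=\inf\{t>0:Y_t=z\}$. Define $H_y,F_y$ by \eqref{HF} for all $y\in[a,b)$. By the strong Markov property,
\begin{equation}\label{ren}
G_y=F_y+H_y*U*F_z,\qquad U=\sum_{n\geq0}H_z^{*n}.
\end{equation}
By Lemma~\ref{L1}, the passage time $\sigma$ over $z$ has an exponential moment of some order above $\rho$. With $\Phi(\lambda)=\E_z[e^{\lambda T};T<\infty]$ we have
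\begin{equation}\label{Phi}
\int_0^\infty e^{\lambda t}\Pw_z(Y_t\leq z)dt=\int_0^\infty e^{\lambda t}\Pw_z(\sigma>t)dt\ \sum_{n\geq0}\Phi(\lambda)^n .
\end{equation}
The left side is finite for $\lambda<\lambda_J$ and infinite for $\lambda>\lambda_J$. Therefore $|H_z|=\Phi(\rho)\leq1$. The inequality is strict if $\rho<\lambda_J$, and it is an equality if $\rho=\lambda_J$ and $H_z$ has type $-\infty$.

Also, $H_z$ is non-arithmetic. Indeed, fix a large $n$ and consider returns with $n$ jumps of which only the last exceeds $z$. By \eqref{path}, $T=\sum\tau(\xi_i)$ is a continuous function on a convex open set carrying a positive density. It is unbounded, since $\tau(a+)=\infty$. So the support of $H_z$ contains an interval.

\emph{Step 2: the last layer.} If $J_0$ does not exist, take $z=a_n$ in Lemma~\ref{L5}, so that $G_y=F_y$. Otherwise take $z\in J_0$ large. Stopping at $\sigma$ and using Lemma~\ref{L4}, the types in Lemma~\ref{L5} extend to $y\in[a_n,z]$. By \eqref{ren} and Lemma~\ref{L4}, $G_y$ then has the following type, uniformly for bounded $y\geq a_n$:
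\[
\begin{array}{l|cc}
&\Phi(\rho)<1\text{ or no }J_0&\Phi(\rho)=1\\\hline
\rho<r_k&-\infty&0\\
\rho=r_k,\ k<\theta&0&1\\
\rho=r_k,\ k=\theta&-1/2&0\\
\rho=r_k,\ k>\theta&-3/2&-1/2
\end{array}
\]
By Step 1, in the first two rows $\Phi(\rho)=1$ means that $\lambda_{J_0}=\rho$, that is, $J_0$ is counted in $d$.

\emph{Step 3: in the last two rows, $\Phi(R)=1$ means resonance.} Let $f(y)=\E_y[e^{RT};T<\infty]$ on $J_0=(a,\infty)$. This function is bounded by Lemma~\ref{L1}.\emph{3} and equals $h$ on $(z,\infty)$. It has $f(z)=\Phi(R)$ and $f(z+)=1$. Conditioning on the first jump shows that $f$ is locally absolutely continuous on $(a,z]$ and on $(z,\infty)$, with $(\cG+R)f=0$.

Use \eqref{B} with $\lambda=R$. As $B_f(a+)=0$, we get $B_f=0$ on $(a,z]$. Taking the jump at $z$ into account,
\begin{equation}\label{jost}
B_h=u(z)(\Phi(R)-1)\quad\text{on }(z,\infty).
\end{equation}
With $w=uh$ and $\tilde\beta(y)=\beta(y)h(y)/h(y+1)$, this reads
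\[
w(y)=\int_{y-1}^yw/\tilde\beta+u(z)(1-\Phi(R)),\qquad y>z+1.
\]
By Lemma~\ref{L5}.\emph{3}, $w\asymp e^{-\theta y}W_R'(y)$, and $\tilde\beta-1$ is integrable and tends to $0$. If $\Phi(R)=1$, Lemma~\ref{L3}.\emph{2} with $\beta_1=1$ shows that $w$ is bounded. If $\Phi(R)<1$, taking lower limits on both sides shows that $w\to\infty$.

\emph{Step 4: the other layers.} We show by backward induction that $G_y$ has a uniform type $\gamma_i$ on $[a_i,a_{i+1})$. Here $\gamma_n$ is given by Step 2, $\gamma_i=\max\{\gamma_{i+1}+1,0\}$ if $(a_i,a_{i+1})$ is counted in $d$, and $\gamma_i=\gamma_{i+1}$ otherwise.

The process leaves the layer at a point $y'\in[a_{i+1},a_{i+1}+1)$. It can only skip layers shorter than $1$, so all these $G_{y'}$ have type $\gamma_{i+1}$. If the layer is not counted, Lemmas~\ref{L2} and \ref{L4} give the claim.

If it is counted, write $J=(a,b)$ and use Step 1 with $\max\{a+1,b-1\}<z<b$. Every jump from $(z,b)$ leaves $J$. So the minimum of $T$ and the exit time is at most $\sigma$ plus a standard exponential time, and it has an exponential moment of order above $\rho$. Hence $H_y$ has type $-\infty$, $|H_z|=1$, and $U$ has type $0$. By Lemma~\ref{L4}, $F_y$ has type $\gamma_{i+1}$. Now \eqref{ren} gives the claim.

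Combining this recursion with the table gives all exponents in the theorem for $\theta>0$.

\emph{Step 5: $\theta=0$.} Here $c=1$ and $\rho=0$. By $(D_0)$ and Lemma~\ref{L3}.\emph{2}, $m=W_0'\asymp1$ at infinity, so $Y$ is recurrent on $J_0=(a,\infty)$. Let $\pi$ be the expected occupation measure of a cycle from $z$ to $z$. It is finite on bounded sets. A cycle crosses each level equally often in both directions, so $\pi$ has the density $\pi((y-1,y))/\beta(y)$. By \eqref{W}, $\pi(dy)=Cm(y)dy$. Then \eqref{B} with $g(y)=y$ gives $\int(1-\beta)d\pi=C\lim_{y\to\infty}B_g(y)\in(0,\infty)$.

For $s>0$ and $q=-\psi(s)\sim s^2/2$, equation \eqref{exp} and regeneration give
\begin{equation}\label{crit}
\frac{e^{-sz}}s=\int_0^\infty e^{-qt}\E_z[(1-\beta(Y_t))e^{-sY_t}]dt
=\frac{\E_z\int_0^Te^{-qt-sY_t}(1-\beta(Y_t))dt}{1-\Phi(-q)} .
\end{equation}
By dominated convergence, $1-\Phi(-q)\sim C\sqrt q$ as $q\to0$. With $M_y(t)=\E_y[e^{-kY_t}]$ it follows that $\int e^{-qt}M_z(t)dt\sim Cq^{-1/2}$.

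The same holds for $M_a$, because $\E_a\int_0^Te^{-kY_t}dt<\infty$. Indeed, $\E_a[\sigma]<\infty$, and a cycle visits each point of $(z,z+1]$ with a probability bounded away from $0$. By monotonicity in the starting point, $M_a$ is decreasing. Karamata's Tauberian theorem for monotone densities gives $M_a(t)\sim Ct^{-1/2}$.

For $y>a$ and $\eta=\Pw_a(Y_1\geq y)>0$ we have
\[
M_a(t+1)\leq(1-\eta)M_a(t)+\eta M_y(t)\leq M_a(t),
\]
so $M_y\sim M_a$. For $y<a$, apply Lemma~\ref{L4} at the entrance time into $[a,\infty)$, which has an exponential moment.
\end{proof}

\subsection{Proof of Remark \ref{R1}.1 and Corollary \ref{C1}}\label{S44}

\begin{proof}[Proof of Remark \ref{R1}.1]
Let $\lambda=\Gamma(a+2)-\Gamma(a+1)$, which we may assume to be below $1$. Integrating $u'=(1-\lambda)u/\beta-m(\cdot-1)$ over $[a+1,a+2]$ gives
\[
e^{-(1-\lambda)\lambda}u(a+2)\leq W(a+1)\big(1-\lambda-e^{-(1-\lambda)\lambda}\big)<0 .
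\]
So $\lambda_J\leq\lambda$.

For a resonant drift, consider $\beta(y)=c(1-e^{-y})+s\chi(y)$ on $[0,\infty)$ with $c\in(0,1)$. Here $\chi\geq0$ is Lipschitz, has compact support in $(0,\infty)$ and is positive on $[1,2]$. The set of $s\geq0$ with $W_R'>0$ on $J_0$ contains $0$ by the first paragraph of the next proof. It is bounded by the estimate above, and closed by the argument for Lemma~\ref{L1}.\emph{2}. Let $s_*$ be its maximum.

For $z$ beyond the support of $\chi$, $h$ does not depend on $s$. Identity \eqref{jost} only requires $W_R'>0$ on $(0,z]$, so it shows that $\Phi(R)$ is continuous in $s$ near $s_*$. If $\Phi(R)<1$ at $s_*$, then \eqref{Phi} would give $\lambda_{J_0}\geq R$ for some $s>s_*$. Hence $s_*$ is resonant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $c\leq0$, there are no growth intervals, and $\lambda(x)=1$ only if $c=0$, when $r_k<1$. If $c>0$, the only growth interval is $J_0$. As $\beta\leq c$, the process $e^{Rt-\theta Y_t}$ is a supermartingale, so $\lambda_{J_0}\geq R$. For $\theta>0$ its drift is strictly negative near $a$, so $\Phi(R)<1$. This proves the first claims.

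By concavity, $c-\beta=\eps$. If $k<\theta$ and $(D_0)$ fails, then \eqref{tilt} without killing tends to $0$, since $Y_s=O(s)$.

Now let $k\geq\theta$ and suppose that the lower limit is positive. We derive the Dini condition. After a translation, $Y\geq0$. Put $\varphi_s(t)=e^{Rt}\E[e^{-sY_t}]$. If $k>\theta$, compare $\beta$ with the drift $c\min\{1,y+1\}$ on $[-1,\infty)$. Theorem~\ref{T2} then gives $\varphi_s=O(t^\gamma)$ for $\theta<s<k$, and therefore
\begin{equation}\label{low}
e^{Rt}\Pw(Y_t\leq M)\geq t^\gamma/C\quad\text{for some $M$ and all large $t$.}
\end{equation}

If $\theta=0$, it follows that $Y$ is recurrent and that $1-\Phi(-q)=O(\sqrt q)$. Then \eqref{crit} and Fatou's lemma give $\int\eps m<\infty$. By Lemma~\ref{L3}.\emph{2} with $\beta_1=\beta$, $m$ is bounded away from $0$ at infinity. So $(D_0)$ holds.

Let $\theta>0$. We may assume $\eps>0$ everywhere. Since $\varphi_\theta'=-\theta e^{Rt}\E[\eps(Y_t)e^{-\theta Y_t}]$, \eqref{low} shows that $\varphi_\theta(t)\geq t^{-1/2}/C$ for large $t$ also when $k>\theta$. For $s=\theta+\eta>\theta$, the function $\Delta=\varphi_\theta/\theta-\varphi_s/s\geq0$ satisfies $\Delta(0)=O(\eta)$ and
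\[
-\Delta'(t)=e^{Rt}\,\E\Big[e^{-\theta Y_t}\Big(\eps(Y_t)(1-e^{-\eta Y_t})+\frac{R-\psi(s)}se^{-\eta Y_t}\Big)\Big]\geq0 .
\]
Let $\Lambda(dy)=\int_0^\infty e^{Rt}\E[e^{-\theta Y_t};Y_t\in dy]dt$. Integrating over $t$ and using $R-\psi(s)\asymp\eta^2$ as $\eta\to0$, we get
\[
\int y\eps(y)\Lambda(dy)<\infty,\qquad\Lambda[0,n]=O(n),\qquad e^{Rt}\E[Y_te^{-\theta Y_t}]=O(1).
\]
By the third bound, $\Lambda[0,Kn]\geq\int_0^{n^2}\varphi_\theta-Cn/K$. By the second, $\Lambda(n/K,Kn]\geq n/C$ for a large $K$ and all large $n$. With $n=K^{2j}$, the first bound gives $\sum_jK^{4j}\eps(K^{2j+1})<\infty$, which is $(D_1)$.
\end{proof}

\section{Periodicity and Branching Processes}\label{S5}

From now on $p\in(0,1)$ is arbitrary again.

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
After rescaling $X$ we have $\vartheta=\delta$. Put $w=1/x$ and let $\omega$ range over $2\pi i\mathbb Z/\ell$.

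\emph{Step 1: Fourier coefficients.} For complex $s$ with $\operatorname{Re}s>0$, the moments $M_s(t)=\E[X_t^s]$ satisfy
\begin{equation}\label{mom}
M_s'=-\psi(s)M_s-\delta sM_{s+1}.
\end{equation}
Let $\operatorname{Re}s>\theta$ and $\theta<\theta'<\min\{k,\operatorname{Re}s\}$. By the Weierstrass theorem, $v^s$ is a limit of linear combinations of the $v^{k+j}$, $j\geq0$, in the norm $\sup_{0<v\leq\upsilon}|f(v)|v^{-\theta'}$. By \eqref{per}, $t^{3/2}e^{Rt}M_s(t)=Q_s(t)+o(1)$, where $Q_s$ is a uniform limit of linear combinations of the $Q_{k+j}$.

Let $\hat Q_s(\omega)$ be the mean value of $e^{-\delta\omega t}Q_s(t)$. Multiplying \eqref{mom} by $t^{3/2}e^{(R-\delta\omega)t}$ and averaging over $t$ gives
\begin{equation}\label{rec}
\delta s\,\hat Q_{s+1}(\omega)=(R-\psi(s)-\delta\omega)\,\hat Q_s(\omega).
\end{equation}
So $\hat Q_k(\omega)=0$ implies $\hat Q_{k+j}(\omega)=0$ for all $j$, and hence $\hat Q_s(\omega)=0$ whenever $\operatorname{Re}s>\theta$.

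Now take $s=\theta+\omega$. Then $\psi(s)=R-\delta\omega$, and $|e^{\psi(s)t}M_s(t)|\leq e^{Rt}M_\theta(t)\to0$. Integrating \eqref{mom} from $t$ to $\infty$ yields
\begin{equation}\label{four}
\sqrt t\,e^{\psi(s)t}M_s(t)\longrightarrow2\delta s\,\hat Q_{s+1}(\omega).
\end{equation}

\emph{Step 2: an invariant measure.} As in \citet[(3.4)]{HP}, we have $X_t=p^{N_t}e^{\delta t}/(w+\delta\int_0^tp^{N_v}e^{\delta v}dv)$. Since $p^s=p^\theta=\delta/\ell$, changing the rate of $N$ to $\delta/\ell$ and rescaling time gives
\[
e^{\psi(s)t}M_s(t)=\E[(w+A_{\delta t/\ell})^{-s}],\qquad A_t=\ell\int_0^tp^{N_v-v}dv .
\]
The process $A$ does not depend on $\delta$. Apply Theorem~\ref{T2} with $k=\theta$ and $x=1$ to every $\delta\in(0,\ell)$. It shows that $\sqrt t\,\E[(1+A_t)^{-\eta}]$ has a finite positive limit for every $\eta>0$. By the method of moments for $(1+A_t)^{-1}$, the measures $\sqrt t\,\Pw(A_t\in\cdot)$ converge to a measure $\nu\neq0$ on $\R_+$ when tested against continuous functions of order $O(a^{-\eta})$. With \eqref{four} we conclude that
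\begin{equation}\label{van}
\hat Q_k(\omega)=0\quad\Longrightarrow\quad\int(w+a)^{-\theta-\omega}\nu(da)=0 .
\end{equation}

By time reversal of $N$, $A_t$ has the law at time $t$ of the Markov process started in $0$ with generator $\mathcal Af(a)=\ell(1+a)f'(a)+f(pa)-f(a)$. For $f\in\mathcal C^1_c(\R_+)$ we get $\sqrt t\,\frac d{dt}\E[f(A_t)]\to\int\mathcal Af\,d\nu$. As $f$ is bounded, this limit is $0$. Hence $\nu$ has a density $\kappa$ with
\begin{equation}\label{kap}
\ell(1+a)\kappa(a)=\int_a^{a/p}\kappa(v)dv,\qquad a>0 .
\end{equation}

We claim that $\kappa$ is positive and real analytic on $(0,\infty)$. With $a=p^{-y}$, the right side of \eqref{kap} is a function $D(y)$ as in Lemma~\ref{L3}.\emph{1}, for $\beta(y)=1+p^y$. So near infinity, \eqref{kap} has only one non-negative solution up to a factor. The series
\[
\sum_{j\geq0}c_ja^{-j-1},\qquad c_0=1,\quad c_j=-c_{j-1}\Big(1-\frac{1-p^j}{j\ell}\Big)^{-1},
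\]
converges for $|a|>1$, solves \eqref{kap} and is positive for large $a$. Thus $\kappa$ is a multiple of it for large $a$.

The function $S(a)=\nu[0,a]$ solves the linear equation $\ell(1+a)S'(a)+S(a)=S(a/p)$. So its analyticity spreads from any $(a',\infty)$ to $(pa',\infty)$, and hence to $(0,\infty)$. As $\nu\neq0$, the multiple is not $0$. By \eqref{kap}, $\kappa$ cannot have a largest zero in $(0,\infty)$. This proves the claim.

\emph{Step 3: a singularity.} Put $\kappa=0$ on $(-\infty,0]$ and
\[
\Pi(v)=\sum_{j\in\mathbb Z}(vp^{-j})^{1-\theta}\kappa(vp^{-j}-w),\qquad v>0 .
\]
This is an $\ell$-periodic function of $\log v$. Its Fourier coefficients are the integrals in \eqref{van}, divided by $\ell$. Suppose that only finitely many $\hat Q_k(\omega)$ are non-zero. Then $\Pi$ agrees almost everywhere with an analytic function.

Near $v=w$ the terms with $j<0$ vanish. The sum over $j\geq1$ is analytic there, because its terms are analytic and $O(p^{j\theta})$ on a fixed complex neighbourhood of $w$. So the term $v^{1-\theta}\kappa(v-w)$ agrees almost everywhere near $w$ with an analytic function. But it vanishes for $v<w$ and is positive for $v>w$, a contradiction.
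\end{proof}

\subsection{Proof of Corollary \ref{C2}}

\begin{proof}
Let $X_0=1$ and $\alpha(x)=b(1-x-\sum_nq_n(1-x)^n)$ on $[0,1]$. By the duality in Lemma 4.1 of \cite{HP},
\[
\Pw(Z_t>0)=1-\E[(1-X_t)^z]=\sum_{j=1}^z\binom zj(-1)^{j+1}\E[X_t^j]\geq\E[X_t].
\]
The drift is concave and Lipschitz, with $\alpha'_0=\delta$ and $0\leq\delta-\alpha(x)/x\leq b\sum_nq_nn\min\{1,nx\}$. Hence $\sum q_nn\log^{i+1}n<\infty$ implies $(D_i)$. Note that $\theta\geq1$ if and only if $\delta\leq p\ell$.

Now apply Theorems~\ref{T1} and \ref{T2} and Corollary~\ref{C1}. In the first two cases the terms with $j\geq2$ are negligible. In the last two all terms have the stated form, and the inequality above shows that the prefactor is positive.

For a birth-death process $\alpha$ is as in Theorem~\ref{T3}. By \eqref{rec}, $\hat Q(\omega)=P(\omega)\hat Q_1(\omega)$ for a polynomial $P$ of degree exactly $z-1$. So infinitely many Fourier coefficients of $Q$ are non-zero.
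\end{proof}

\appendix

\section{A Killed Random Walk}

Let $(S_n)$ be the centred random walk whose steps have density $e^{s-1}$ on $s<1$, killed on leaving $(0,\infty)$. Let $q_n(x,x')$ be its transition density. For bounded measurable $v\geq-1$, let $q^v_n$ be this density with paths weighted by $\prod_{i=1}^{n-1}(1+v(S_i))$. We use two known facts.
\begin{itemize}
\item Started in $x$, this walk and the one with reflected steps survive $n$ steps with probability at most $C(1+x)n^{-1/2}$ \citep[Lemma 2.1]{AGKV}.
\item We have $n^{3/2}q_n(x,x')\to(2\pi)^{-1/2}V^-(x)V^+(x')$, where $V^\pm(x)\asymp1+x$ are the ladder height renewal functions \citep[Theorem 5.1]{CC}.
\end{itemize}

\begin{lemma}\label{LA}
If $\|v\|:=\int_0^\infty(1+x)|v(x)|dx$ is small enough, then $q_n^v(x,x')\leq C(1+x)(1+x')n^{-3/2}$, and $n^{3/2}q_n^v(x,x')$ has a positive limit for all $x,x'>0$.
\end{lemma}

\begin{proof}
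For $v=0$, cut the path into three parts of about equal length. Use the survival bound for the first part and for the time-reversed last part. The middle part has a density of order $n^{-1/2}$ at most, by Stirling's formula. This gives the bound for $q_n$.

Next we show
\begin{equation}\label{green}
\sum_{n\geq1}q_n(x,x')\leq C(1+\min\{x,x'\}).
\end{equation}
Let $f(x)=1+\min\{x,b\}$ with $b>0$. The undershoot below $0$ is standard exponential, so $\E_x[f(S_1);S_1\leq0]=0$. By concavity, $f(x)-\E_x[f(S_1);S_1>0]$ is non-negative, and it is at least $1/C$ for $|x-b|\leq\frac12$. So the expected number of visits to $[b-\frac12,b+\frac12]$ is at most $Cf(x)$. One further step bounds the sum in \eqref{green} by $C\sum_{j\geq0}e^{-j}(1+\min\{x,x'+j\})$, as required.

Expanding the product, with $x_0=x$ and $x_{j+1}=x'$, gives
\[
q_n^v(x,x')=\sum_{j\geq0}\ \sum_{\substack{n_0+\dots+n_j=n\\ n_i\geq1}}\int\prod_{i=0}^jq_{n_i}(x_i,x_{i+1})\prod_{i=1}^jv(x_i)dx_i .
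\]
Let $i$ be the first index with maximal $n_i$, so that $n_i\geq n/(j+1)$. Bound this factor by $C(1+x_i)(1+x_{i+1})n_i^{-3/2}$. Sum the other factors with \eqref{green}, using the left argument for those before $i$ and the right argument for those after $i$. Each variable then receives exactly one factor $1+x_l$. So the $j$th term is at most
\[
C^{j+1}\|v\|^j(j+1)^{5/2}(1+x)(1+x')\,n^{-3/2}
\]
in absolute value. For small $\|v\|$ this is summable, which proves the bound. The same majorant allows dominated convergence with the other $n_l$ and all $x_l$ fixed, so the limit exists. It is positive, since the term $j=0$ contributes at least $(1+x)(1+x')/C$ and all others together at most $C\|v\|(1+x)(1+x')$.
\end{proof}

\end{document}
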